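\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Percolation of both spin orientations in three-dimensional random field Ising magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin percolation in the ground state of the Gaussian random field Ising magnet on the cubic lattice is studied by rigorous methods. For every disorder strength $\Delta$ the down spins lose their infinite cluster at a sharp threshold $H_c(\Delta)$ of the external field. Numerical work has suggested that $H_c$ vanishes at $\Delta_p\simeq2.43$, above the bulk transition at $\Delta_c\simeq2.27$, leaving a line of critical percolation points in between. We prove that such a line is incompatible with a finite magnetic correlation length. For each $2.25\le\Delta\le2.5$, either the magnetization induced by a boundary at distance $R$ decays no faster than $R^{-2}$, or $H_c(\Delta)>0$. If the correlation length $\xi$ is finite, then $H_c\ge{\rm const}\times(\xi\ln\xi)^{-9/2}$, and in zero field each orientation has exactly one infinite cluster, of positive density. The main step is to show that plaquettes with alternating spins do not percolate.
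\end{abstract}

\maketitle

\section{Introduction}

The random field Ising model (RFIM) describes the competition between ferromagnetic order and frozen local fields~\cite{ImryMa}. In three dimensions order survives weak disorder~\cite{Imbrie,BK,DZ}. For Gaussian fields on the cubic lattice, ground state computations put the transition to the paramagnet at the disorder strength $\Delta_c\simeq2.27$~\cite{MF,FM}.

The geometry of the paramagnet is less clear. Esser, Nowak, and Usadel~\cite{Esser} observed two spanning domains, one of each orientation. Sepp\"al\"a, Pulkkinen, and Alava~\cite{SPA} measured the external field $H_c(\Delta)$ at which the minority spins stop spanning. They fitted $H_c\sim(\Delta-\Delta_p)^{1.31}$ with $\Delta_p=2.43\pm0.01$, and in zero field they found simultaneous spanning to end at $\Delta=2.32\pm0.01$. They concluded that the segment $\Delta_c<\Delta\le\Delta_p$, $H=0$, is a critical line. On it the spanning cluster would have the fractal dimension $2.53$ of short-range percolation, beyond a crossover length that diverges only at $\Delta_c$.

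Rigorous results on the simultaneous percolation of two signs concern other models. For the pure Ising model on the cubic lattice it is known at high temperature~\cite{CR}. It is known up to and beyond the bulk transition in high dimensions~\cite{ABL}, now for all $d\ge8$~\cite{JL2}. In three dimensions it has been proved for the Gaussian free field~\cite{DPR}, for smooth Gaussian fields~\cite{DRRV}, and, by Jiang and Lang~\cite{JL1}, for the whole high-temperature phase of the pure Ising model on stacked triangular lattices. The last two proofs start from a plane, on which the two signs are dual to each other. Planes of the cubic lattice lack this property, because a plaquette with alternating spins blocks both signs. Jiang and Lang identify the resulting gap as the missing ingredient for the cubic lattice.

In this paper we close that gap for the RFIM ground state with $2.25\le\Delta\le2.5$, a range that contains the whole proposed critical line. We show that alternating plaquettes form only short chains, so that in three dimensions they can be bypassed. Let $m(R)$ be the zero-field magnetization at the center of a box of radius $R$ with an up boundary. Our main result, Theorem~\ref{main}, implies that in this range
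\begin{equation}
H_c(\Delta)=0\quad\Longrightarrow\quad m(R)\ge{\rm const}\times R^{-2}\ \text{ for all large }R .
\label{dichotomy}
\end{equation}
Percolation can therefore be critical at $H=0$ only where the magnetic correlation length is infinite. Statement~(\ref{dichotomy}) is unconditional. That the correlation length is finite for $\Delta>2.27$ is the accepted numerical picture, used also in Ref.~\cite{SPA}, and we do not prove it.

The model and the basic tools are introduced in the next section. Section~\ref{field} establishes the sharp threshold in the external field. Section~\ref{zero} derives the main result from a bound on chains of alternating plaquettes, which is proved in Sections~\ref{pattern} and~\ref{chains}. The spanning clusters are treated in Section~\ref{cluster}, and the phase diagram is discussed in Section~\ref{concl}.

\section{Random field Ising model and method}

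With the coupling constant set to one, the Hamiltonian on $\ZZ^3$ is
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_x(h_x+H)\sigma_x,\qquad h_x=\Delta g_x ,
\end{equation}
where the $g_x$ are independent standard Gaussians. Paths and clusters use nearest-neighbor bonds. We write $\Lambda_R=[-R,R]^3\cap\ZZ^3$ and $\partial\Lambda_R=\Lambda_R\setminus\Lambda_{R-1}$.

A configuration is a ground state in $\Lambda$ if no flip of a finite subset of $\Lambda$ lowers the energy. Put
\[
c=2/\Delta,\qquad X_x=\frac{\sigma_x}{\Delta}\Big(h_x+H+\sum_{y\sim x}\sigma_y\Big).
\]
Flipping a set $A$ of equal spins, with $e(A)$ internal bonds, costs $2\Delta[\sum_AX_x-c\,e(A)]$. In a ground state every such finite $A\subset\Lambda$ thus obeys
\begin{equation}
\sum_{x\in A}X_x\ge c\,e(A).
\label{stab}
\end{equation}

We use the standard monotonicity properties of the model. For finite $\Lambda$ let $\sigma^{\Lambda,+}(H)$ be the largest ground state with all outside spins up, and $\sigma^{\Lambda,-}(H)$ the smallest with all outside spins down. Both increase with the fields, and every ground state in $\Lambda$ lies between them. As $\Lambda\uparrow\ZZ^3$ they converge monotonically to the extreme ground states $\sigma^\pm(H)$, whose laws are ergodic under translations. For fixed $H$ and fixed boundary spins the ground state in a finite set is almost surely unique. By symmetry,
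\[
m(R):=\EE\,\sigma_0^{\Lambda_R,+}(0)=\PP\big[\sigma_0^{\Lambda_R,+}(0)\ne\sigma_0^{\Lambda_R,-}(0)\big].
\]

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $Q=1-\Phi$. The only numerical input to the proofs is the following extract from a normal table.
\begin{center}
\begin{tabular}{c|cccccccccc}
$t$&0.25&0.407&0.8&0.85&8/9&1.13&1.6&1.7&2.4&2.55\\\hline
$Q(t)$&.40129&.34200&.21186&.19766&.18703&.12924&.05480&.04457&.00820&.00539
\end{tabular}
\end{center}

\section{Percolation with an external field}\label{field}

Define $H_c(\Delta)$ as the supremum of the $H$ for which the down spins of $\sigma^-(H)$ have an infinite cluster. Let $z_c$ be given by $Q(z_c)=p_c$, the site percolation threshold of $\ZZ^3$.

\begin{theorem}\label{sharp}
The following hold for all $\Delta,\Delta'>0$.

(a) If $H>H_c$, the probability that down spins join the origin to $\partial\Lambda_n$ in some ground state decays exponentially in $n$.

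(b) If $H<H_c$, then almost surely the infinite down clusters of every ground state have positive lower density.

(c) $|H_c(\Delta)-z_c\Delta|\le6$ and $|H_c(\Delta)/\Delta-H_c(\Delta')/\Delta'|\le6|1/\Delta-1/\Delta'|$.
\end{theorem}

We compare the model with a finite-range one at a slightly different field, as was done for the free field in Ref.~\cite{DGRS}. Here the comparison holds for every realization of the disorder, so no decay of correlations is needed.

\begin{lemma}\label{compare}
Let $\sigma$ and $\sigma'$ be ground states in $\Lambda_R$ for the same $g$, with parameters $(\Delta,H)$ and $(\Delta',H')$ and arbitrary boundary spins. Suppose that
\[
\varepsilon:=\Delta\big(H'/\Delta'-H/\Delta-6|1/\Delta-1/\Delta'|\big)>0,\qquad(1+\varepsilon/2)^R>(2R+1)^3 .
\]
Then $\sigma_0\le\sigma_0'$.
\end{lemma}

\begin{proof}
Let $D_r=\{x\in\Lambda_r:\sigma_x>\sigma'_x\}$. For $r<R$, flipping $D_r$ lowers neither energy. Dividing the two costs by $2\Delta$ and $2\Delta'$ and adding gives
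\[
\Big(\frac{H'}{\Delta'}-\frac H\Delta\Big)|D_r|\le\sum_{x\in D_r,\ y\notin D_r,\ y\sim x}\Big(\frac{\sigma_y}\Delta-\frac{\sigma'_y}{\Delta'}\Big)\le\frac2\Delta|D_{r+1}\setminus D_r|+6\Big|\frac1\Delta-\frac1{\Delta'}\Big||D_r| .
\]
We used that a site outside $\Lambda_r$ has at most one neighbor in it. Hence $|D_{r+1}|\ge(1+\varepsilon/2)|D_r|$, and $D_0\ne\emptyset$ would give $|D_R|>|\Lambda_R|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
A spin with $|h_x+H|>6$ follows its field, which gives the first bound in (c). The second follows from Lemma~\ref{compare}. The lemma also gives $\sigma^+(H)\le\sigma^-(H+\varepsilon)$ for every $\varepsilon>0$, and with the ergodic theorem this proves (b).

For (a), fix $\varepsilon>0$, take $R$ as in the lemma, and set $\omega_x(H)=\sigma_x^{x+\Lambda_R,-}(H)$. Then
\begin{equation}
\sigma^+(H-\varepsilon)\le\omega(H)\le\sigma^-(H).
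\label{sandwich}
\end{equation}
We show that $\omega$ has a sharp threshold by the method of Duminil-Copin, Raoufi, and Tassion~\cite{DRT,DRT2}. Let $\pi_n(H)$ be the probability that down spins of $\omega$ join the origin to $\partial\Lambda_n$, with $\pi_0=1$. For any algorithm that decides this event by reading fields one at a time, the OSSS inequality~\cite{OSSS,DRT2} states that $\pi_n(1-\pi_n)\le\sum_y\delta_yI_y$. Here $\delta_y$ is the probability that $g_y$ is read, and $I_y$ is the probability that resampling $g_y$ changes the outcome.

Given the other fields, the event occurs when $g_y$ is below some threshold $t_y$. Therefore
\[
\sum_yI_y=\sum_y\EE[2\Phi(t_y)Q(t_y)]\le\sqrt{2\pi}\sum_y\EE\,\phi(t_y)=-\sqrt{2\pi}\,\Delta\,\pi_n' .
\]
For $1\le k\le n$ use the algorithm that explores the down clusters of $\partial\Lambda_k$ in $\Lambda_n$. It reads $g_y$ only if some site of $y+\Lambda_{R+1}$ lies on $\partial\Lambda_k$ or is joined to it. The average of $\delta_y$ over $k$ is thus at most $C_Rn^{-1}\sum_{j<n}\pi_j$. On a bounded interval of $H$ the factor $1-\pi_n$ is bounded below, so $-\pi_n'\ge{\rm const}\times n\pi_n/\sum_{j<n}\pi_j$.

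By Lemma~3.1 of Ref.~\cite{DRT}, this differential inequality implies that there is a threshold above which $\pi_n$ decays exponentially and below which $\lim_n\pi_n>0$. If $H>H_c+2\varepsilon$, then by (\ref{sandwich}) the down spins of $\omega(H-\varepsilon)$ do not percolate. So $\pi_n(H)$ decays exponentially, and (\ref{sandwich}) gives (a).
\end{proof}

\section{Percolation at $H=0$}\label{zero}

The up spins have the threshold $-H_c$, so the behavior in zero field depends on the sign of $H_c$.

\begin{theorem}\label{main}
There are constants $\kappa>0$ and $R_0$ such that the following holds for all $2.25\le\Delta\le2.5$. One has $H_c(\Delta)\ge0$. If $m(R)\le\kappa R^{-2}$ for a single $R\ge R_0$, then
\[
H_c(\Delta)\ge\kappa R^{-9/2}>0 .
\]
\end{theorem}

In particular, suppose that $m(R)\le e^{-R/\xi}$ for all $R\ge\xi$, with $\xi\ge2$. Taking $R$ to be a large multiple of $\xi\ln\xi$ gives $H_c\ge{\rm const}\times(\xi\ln\xi)^{-9/2}$.

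Call a plaquette a \emph{checkerboard} if its four spins alternate. A \emph{chain} of length $N$ is a sequence of unit cubes $K_0,\dots,K_N$ such that each $f_i=K_{i-1}\cap K_i$ is a checkerboard plaquette. It is \emph{reduced} if the cubes are distinct and no two nonconsecutive ones share a checkerboard. Any chain can be shortened to a reduced one with the same ends.

\begin{proposition}\label{short}
There are $C<\infty$ and $\lambda<1$ with the following property. Let $2.25\le\Delta\le2.5$ and $H=0$, and consider the ground state in a box with fixed boundary spins. The probability that a given cube starts a reduced chain of length $N$, whose corners and their neighbors all lie in the box, is at most $C\lambda^N$.
\end{proposition}

The bound passes to the limits $\sigma^\pm(0)$. We postpone its proof and first combine it with a variant of the Hex theorem~\cite{Gale}. The role of checkerboards as obstructions to duality is familiar in digital topology~\cite{Latecki}, and a coloring theorem was combined with random surfaces for another purpose in Ref.~\cite{GH}.

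\begin{lemma}\label{hex}
Give each site of $\{0,\dots,L\}^3$ a value $+$, $-$, or $0$. Call a plaquette blocked if it is a checkerboard or has a zero corner. At least one of the following exists in the box:

(i) a $+$ path from $x_1=0$ to $x_1=L$;

(ii) a $-$ path from $x_2=0$ to $x_2=L$;

(iii) a sequence of cubes from $x_3=0$ to $x_3=L$ in which consecutive cubes share a blocked plaquette.
\end{lemma}

\begin{proof}
Suppose (i) and (ii) fail. Label the $+$ sites joined to $x_1=0$ by $0$ and the other $+$ sites by $2$. Label the $-$ sites joined to $x_2=0$ by $1$ and the other $-$ sites by $3$. The lateral sides $x_2=0$, $x_1=L$, $x_2=L$, $x_1=0$ then lack the labels $3,0,1,2$, respectively. Label the zero sites in any way that keeps this true.

To each oriented bond assign an integer in $[-2,2]$, odd under reversal and congruent modulo $4$ to the difference of the labels. On the four lateral sides take the difference of the representatives in $\{0,1,2\}$, $\{1,2,3\}$, $\{2,3,4\}$, $\{3,4,5\}$, respectively. These representatives agree on three vertical edges of the box and differ by $4$ on the fourth. Thus every lateral plaquette has zero circulation, while the circulation around the bottom side is $4$.

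The outward circulations of the six faces of a cube add up to zero. Sum this identity over the cubes that can be reached from below through plaquettes of nonzero circulation. The bottom gives a nonzero contribution, so these cubes reach the top. Finally, a bond without a zero endpoint carries $0$ or $\pm1$, and circulations are multiples of $4$. A plaquette with nonzero circulation and no zero corner therefore has the labels $0,1,2,3$ in cyclic order, and is a checkerboard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Pi_L(H)$ be the probability that down spins of $\sigma^-(H)$ cross $\{0,\dots,L\}^3$ in a given direction. By Theorem~\ref{sharp}(a), it tends to zero when $H>H_c$.

Apply Lemma~\ref{hex} to $\sigma^+(0)$. The probability of (iii) tends to zero by Proposition~\ref{short}. By symmetry and monotonicity, (i) and (ii) each have probability at most $\Pi_L(0)$. Hence $\liminf\Pi_L(0)\ge1/2$, and $H_c\ge0$.

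Now let $\varepsilon=\kappa R^{-9/2}$. Give a site the common value of $\sigma^-(-\varepsilon)$ and $\sigma^+(\varepsilon)$ if they agree there, and the value $0$ otherwise. Then (i) and (ii) each have probability at most $\Pi_L(\varepsilon)$. It suffices to show again that the probability of (iii) tends to zero.

For $z\in\ZZ^3$ put $\Lambda=Rz+\Lambda_{4R}$ and $\Lambda'=Rz+\Lambda_{3R}$. Call $z$ good if $\sigma^{\Lambda,-}(-\varepsilon)=\sigma^{\Lambda,+}(\varepsilon)$ on $\Lambda'$ and $\sigma^{\Lambda,+}(0)$ has no reduced chain of length $R$ in $\Lambda'$.

The states $\sigma^{\Lambda,\pm}(0)$ differ at a given boundary site of $\Lambda'$ with probability at most $m(R)$. If they agree on that boundary, they almost surely agree inside. Changing $H$ from $0$ to $\pm\varepsilon$ moves the law of the fields in $\Lambda$ by at most $\varepsilon|\Lambda|^{1/2}/\Delta$ in total variation. By monotonicity, this also bounds the probability that a given spin changes. Thus
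\[
\PP(z\text{ is bad})\le C'\big[R^2m(R)+\varepsilon R^{9/2}+R^3\lambda^R\big].
\]
We choose $\kappa$ and $R_0$ so that this is less than $7^{-17^3}$.

Points $z$ at sup-distance at least $9$ are independent. A given self-avoiding path of $j$ points is therefore entirely bad with probability at most $7^{-j}$, and at most $6^j$ such paths start at a given point. If $L>6R$, a sequence as in (iii) cannot contain a cube of $Rz+[0,R]^3$ with $z$ good. Indeed $\Lambda'$ has no zero sites, so on its way out of $\Lambda'$ the sequence would produce a reduced chain of length $R$. Hence (iii) requires a path of at least $L/R-1$ bad points, and its probability tends to zero.
\end{proof}

\section{The probability of a spin pattern}\label{pattern}

In this section and the next, $\sigma$ is the ground state of Proposition~\ref{short}, and $0.8\le c\le8/9$. We fix
\[
\gamma=0.927^{1/4},\qquad\theta=0.81,\qquad q_k=Q\big((k-3)c\big).
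\]

Let $S$ be a set of sites that lies in the box together with its neighbors, and let $\eta\in\{\pm1\}^S$. A bond is \emph{broken} if it joins two sites of $S$ with opposite $\eta$. Let $k_a$ be the number of broken bonds at $a$, and assume $k_a\ge2$ for all $a\in S$. Stability of single spins gives $\PP(\sigma=\eta\text{ on }S)\le\prod_aq_{k_a}$. This is too weak for our count, and we improve it by using the unbroken bonds.

A \emph{link} is an ordered pair $(a,y)$ of neighbors such that $a\in S$ and $ay$ is not broken. It is \emph{inner} if $y\in S$ and \emph{outer} otherwise. Two links $(a,y)$ and $(b,y')$ are \emph{partners} if $ab$ is broken and $a,b,y',y$ are consecutive corners of a plaquette. The number of partners satisfies $n(a,y)\le\min(k_a,4)$. A link is \emph{exceptional} if $k_a=n(a,y)=2$. Let $E_{\rm in}$ and $E_{\rm out}$ be the numbers of exceptional inner and outer links.

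\begin{lemma}\label{prob}
\[
\PP(\sigma=\eta\text{ on }S)\le\gamma^{-E_{\rm in}}\,\theta^{-E_{\rm out}}\prod_{a\in S}q_{k_a}\prod_{{\rm links}}\gamma^{\min(n,3)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a recursion.} Let $\tau$ be the ground state with the spins of $S$ frozen to $\eta$. It depends only on the fields outside $S$, and it equals $\sigma$ on the event in question. We evaluate all $X_x$ in $\tau$.

Order the sites with those outside $S$ first, followed by $S$ in lexicographic order. Write $y\to a$ if $a\in S$ and $y$ is an earlier neighbor with $\tau_y=\tau_a$. Define
\[
Z_x=X_x-\sum_{y\to x}(c-Z_y)_+ .
\]
This is a one-sided form of the effective-field recursion used on the Bethe lattice~\cite{Bruinsma}. We claim that $\sigma=\tau$ implies $Z_a\ge0$ for all $a\in S$.

At the neighbors of $S$ outside $S$ we have $Z=X\ge0$. Suppose the claim holds before $a$. Let $A$ consist of $a$ and of all sites from which arrows lead to $a$ through sites with $Z<c$, the starting site included. The spins of $A$ are equal. If $o_y\ge1$ is the number of arrows from $y$ into $A$, then
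\[
\sum_AX_x=Z_a+\sum_{y\in A\setminus a}\big[Z_y+o_y(c-Z_y)\big]\le Z_a+c\sum_{y\in A\setminus a}o_y\le Z_a+c\,e(A).
\]
The claim now follows from (\ref{stab}).

Call an outer link $(a,y)$ \emph{misaligned} if $\tau_y\ne\eta_a$. Set $d(a,y)=c$ for misaligned links, and $d(a,y)=(c-X_y)_+$ for the other outer links. With $Y_a=\eta_ag_a+(3-k_a)c$,
\begin{equation}
Z_a=Y_a-D_a,\qquad D_a=\sum_{(a,y)\ {\rm outer}}d(a,y)+\sum_{y\in S,\ y\to a}(c-Z_y)_+ .
\label{Z}
\end{equation}

\emph{Step 2: the fields in $S$.} Let $r_k(t)=Q((k-3)c+t)/q_k$ for $t\ge0$. Since $Q$ is log-concave, $r_k(t+t')\le r_k(t)r_k(t')$, and $r_k$ decreases with $k$. Let $T_k=(c-\zeta_k)_+$, where $\zeta_k\ge0$ is a random variable with $\PP(\zeta_k>t)=r_k(t)$.

Given the earlier fields, $Z_a\ge0$ has probability $q_{k_a}r_{k_a}(D_a)$. We bound $r_{k_a}(D_a)$ by the product of $r_{k_a}$ over the terms of $D_a$ in (\ref{Z}). Given also that $Z_a\ge0$, the variable $Z_a$ is stochastically smaller than $\zeta_{k_a}$.

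Integrate the fields of $S$ from last to first. A site has at most three later neighbors, so H\"older's inequality with exponent $3$ yields
\begin{equation}
\PP(\sigma=\eta\text{ on }S)\le\prod_aq_{k_a}\prod_{a,b\in S,\ a\to b}\big[\EE\,r_{k_b}(T_{k_a})^3\big]^{1/3}\ \EE\prod_{\rm outer}r_{k_a}\big(d(a,y)\big).
\label{split}
\end{equation}

The expectation $\EE\,r_{k'}(T_k)^3$ decreases in $k$ and in $k'$, so four cases suffice. Put $p=Q(c)\le0.2119$. The variable $T_2$ has an atom $1/(2\Phi(c))$ at zero and density $\phi/\Phi(c)$ on $(0,c)$, while $\zeta_3$ has density $2\phi$. Direct integration gives
\begin{align*}
\EE\,r_3(T_2)^3&=\frac{1/2+[1-(2p)^4]/8}{1-p}<0.794<\gamma^{12},\\
\EE\,r_2(T_3)^3&=2p+\frac{\Phi(c)^4-1/16}{2\Phi(c)^3}\le\frac{15}{32}+\frac{3p}2<0.787<\gamma^{12}.
\end{align*}
For $0\le t\le c$ we have $Q(c-t)\le p+\Phi(t)-1/2$. Since $e^{-c^2/2}>2/3$, we also have $\Phi(c)-\Phi(c-t)\ge\frac23[\Phi(t)-\frac12]$. Together with $\PP(T_2>0)>0.365$, these give
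\begin{align*}
\EE\,r_3(T_3)^3&\le2p+1/4<0.674<\gamma^{18},\\
\EE\,r_2(T_2)^3&\le0.635+\int_0^{0.365}(1-2t/3)^3\,dt<0.888<\gamma^6 .
\end{align*}
Each unbroken bond in $S$ carries two inner links. The middle product in (\ref{split}) thus supplies a factor $\gamma$ for each inner link with $k_a=2$, and $\gamma^3$ for each with $k_a\ge3$. It is at most $\gamma^{-E_{\rm in}}\prod_{\rm inner}\gamma^{\min(n,3)}$.

\emph{Step 3: removing the dependence on $\tau$.} For an outer link define a function of $g_y$ alone by
\[
\psi(a,y)=\begin{cases}
1,&n=0,\\
\max\{\theta,\ r_2((-\eta_ag_y-c)_+)\},&n=1,\\
\max\{\theta,\ r_2((-\eta_ag_y)_+)\},&n\ge2.
\end{cases}
\]
Suppose that neither $(a,y)$ nor any of its partners is misaligned. Then $y$ has at least $n$ opposite neighbors in $\tau$, so $X_y\le\eta_ag_y+(3-n)c$ and $r_{k_a}(d(a,y))\le\psi(a,y)$.

A misaligned link has the factor $r_{k_a}(c)$, and
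\[
r_2(c)<0.635<\theta^2,\qquad r_3(c)<0.424<\theta^4,\qquad r_4(c)<0.294<\theta^5 .
\]
Its factor is therefore at most $\theta^{1+n}$, or $\theta^n$ if it is exceptional. Apart from the exceptional losses, this provides one $\theta$ for the link itself and one for each of its partners. Since $\psi\ge\theta$,
\begin{equation}
\prod_{\rm outer}r_{k_a}\big(d(a,y)\big)\le\theta^{-E_{\rm out}}\prod_{\rm outer}\psi(a,y).
\label{psi}
\end{equation}

\emph{Step 4: the fields outside $S$.} Fix $y\notin S$. At most four links $(a,y)$ with $\eta_a=+1$ have a partner. Indeed, each of them needs a perpendicular direction in which the neighbor of $y$ is not a $+$ site of $S$, and no direction is perpendicular to five others. The same holds for $\eta_a=-1$.

The functions $\psi$ of the first group increase with $g_y$ and those of the second decrease, so the two products are negatively correlated. H\"older's inequality within each group gives $\EE\prod\psi\le\prod(\EE\psi^4)^{1/4}$.

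The function $r_2(t)^4=[\Phi(c-t)/\Phi(c)]^4$ is convex on $[0,c]$, because $3\phi(x)>x\Phi(x)$ on $[0,8/9]$. At $t_0=0.482$, log-concavity gives $r_2(t_0)\le\Phi(0.407)/\Phi(8/9)<\theta$. Hence
\[
\max\{\theta,r_2(t)\}^4\le1-(1-\theta^4)\min(t/t_0,1).
\]
For $x\ge0$, convexity of $Q$ gives $\EE\min((g_y-x)_+/t_0,1)\ge Q(x+t_0/2)$. Thus
\begin{align*}
\EE\psi^4&\le1-(1-\theta^4)Q(1.13)<0.9265<\gamma^4&&(n=1),\\
\EE\psi^4&\le1-(1-\theta^4)Q(0.25)<0.772<\gamma^{12}&&(n\ge2).
\end{align*}
Each outer link contributes at most $\gamma^{\min(n,3)}$. With (\ref{split}) and (\ref{psi}) this proves the lemma.
\end{proof}

\section{Checkerboard chains}\label{chains}

We now prove Proposition~\ref{short}. Fix the cubes of a possible reduced chain, and the signs $\eta$ on the set $S$ of corners of $f_1,\dots,f_N$. Each cube $K_i$ with $0<i<N$ is of one of three types.
\begin{itemize}
\item A \emph{turn}: $f_i$ and $f_{i+1}$ share a bond, called the \emph{hinge}.
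\item A \emph{parallel} cube: $f_i$ and $f_{i+1}$ are opposite faces, and the bonds between them are unbroken.
\item A \emph{crossed} cube: they are opposite faces, and the bonds between them are broken.
\end{itemize}
The last two types are called \emph{straight}. All six faces of a crossed cube are checkerboards. Since the chain is reduced,
\begin{equation}
\text{no cube across one of the four side faces of a crossed cube belongs to the chain.}
\label{isolated}
\end{equation}

\emph{Site weights.} For a link $(a,y)$ let $n^\circ$ be the number of broken bonds at $a$ perpendicular to $ay$. Let $p_a$ be the number of perpendicular pairs of broken bonds at $a$, and let $\mu_a\ge1$ be the number of faces $f_i$ containing $a$.

A broken bond $ab$ counted by $n^\circ$ fails to give a partner only if $by'$ is broken, where $y'=y+b-a$. The plaquette $aby'y$ then has two broken bonds at $b$ and is not one of the $f_i$. There are $p_b-\mu_b$ such plaquettes at $b$, and each causes at most two failures. Since $\sum_a\mu_a=4N$,
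\[
\sum_{\rm links}\min(n,3)\ge8N+\sum_a\Big[\sum_y\min\big(n^\circ(a,y),3\big)-2p_a\Big].
\]
The bracket depends only on the arrangement of the broken bonds at $a$:
\begin{center}
\begin{tabular}{c|ccccccc}
$k_a$&2&3, planar&3, nonplanar&4, planar&4, nonplanar&5&6\\\hline
$\sum_y\min(n^\circ,3)$&6&8&6&6&6&3&0\\
$p_a$&1&2&3&4&5&8&12\\
bracket&4&4&0&$-2$&$-4$&$-13$&$-24$
\end{tabular}
\end{center}
We split the range of $c$ in two. In each part we bound $q_2\gamma^4$, $q_3$, $q_4\gamma^{-4}$, $q_5\gamma^{-13}$, $q_6\gamma^{-24}$ from above by constants $u_2,\dots,u_6$:
\begin{center}
\begin{tabular}{l|ccccc}
&$u_2$&$u_3$&$u_4$&$u_5$&$u_6$\\\hline
I: $0.8\le c\le0.85$&0.744&0.5&0.229&0.0702&0.0130\\
II: $0.85\le c\le8/9$&0.754&0.5&0.214&0.0571&0.0085
\end{tabular}
\end{center}

An exceptional link $(a,y)$ is perpendicular to the only face $f_i$ at $a$, so it lies in one of the two chain cubes on that face. This cube is not crossed. Nor is it a turn: $a$ would be off the hinge, since $k_a=2$, and its neighbor on the hinge would give no partner. The two end cubes hold at most eight exceptional links. A parallel cube next to $j$ turns holds at most $8-2j$, all inner, because hinge sites have $k\ge3$. Lemma~\ref{prob} thus gives
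\begin{equation}
\PP(\sigma=\eta\text{ on }S)\le\theta^{-8}\gamma^{8N}\prod_{\text{parallel cubes}}\gamma^{2j-8}\prod_{a\in S}u_{k_a}.
\label{sites}
\end{equation}

\emph{Visits.} A chain can return to a site, so the last product is not yet local along the chain. A \emph{visit} to $a$ is a maximal run of consecutive faces $f_i$ that contain $a$. Its length $\ell$ is the number of these faces. It occupies $\ell+1$ of the eight cubes at $a$, and different visits occupy different cubes. Its $\ell-1$ interior cubes are turns with $a$ on the hinge.

Let $x\in\{0,1,2\}$ be the number of end cubes of the visit that are crossed. With $\chi=0.68$, $v=\sqrt{u_5}$, and $w=u_5/u_2$, give the visit the following weight.
\begin{center}
\begin{tabular}{c|ccccccc}
$\ell$&1&2&3, different hinges&3, equal hinges&4&5&6 or 7\\\hline
$W$&$u_2\chi^x$&$u_3\chi^{2x}$&$u_4$&$v$&$w$&$u_5$&$u_6$
\end{tabular}
\end{center}

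\begin{lemma}\label{visits}
For each $a\in S$, the product of $W$ over the visits to $a$ is at least $u_{k_a}$.
\end{lemma}

\begin{proof}
Call a cube at $a$ \emph{full} if its three bonds at $a$ are broken. A planar arrangement has no full cube. A nonplanar one has $1,2,4,8$ full cubes for $k_a=3,4,5,6$, and then every face $f_i$ at $a$ belongs to a full cube. Interior cubes of visits are full, and so are crossed cubes.

\emph{One visit.} It contains at least $\ell-1+x$ full cubes. When this number is at least $1,2,3,5$, we get $k_a\ge3,4,5,6$, respectively. The claim follows from $u_3\le u_2\chi$, $u_4\le u_3\chi^2$, $u_5\le u_3\chi^4$, $u_4\le v$, and $u_5\le w$.

\emph{Several visits, no crossed cube at $a$.} In a planar arrangement all visits have length one. There are two of them if $k_a=3$ and at most four if $k_a=4$. We have $u_2^2\ge u_3$ and $u_2^4\ge u_4$.

In a nonplanar arrangement each visit contains a full cube, so $k_a\ge4$. If $k_a=4$, there are two visits of length at most two, and $u_3^2\ge u_4$.

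If $k_a=5$, each full cube is adjacent to exactly one cube at $a$ that is not full. A visit with one full cube therefore has $W=u_2$. A visit with two full cubes has $\ell\le3$, and for $\ell=3$ its four cubes surround one bond, so $W\ge v$. A visit with three full cubes has $\ell\le4$ and $W\ge w$. The ways of sharing four full cubes are covered by $wu_2=v^2=u_5$ and $u_2^2\ge v$.

If $k_a=6$, each visit has $\ell\le5$ and $W\ge0.59^{\ell+1}$. The product is at least $0.59^8>u_6$.

\emph{Several visits, with a crossed cube at $a$.} Name the cubes at $a$ by octants, so that the crossed cube is $(+,+,+)$ and the next cube of its visit is $(+,+,-)$. By (\ref{isolated}), the cubes $(+,-,+)$ and $(-,+,+)$ are not in the chain. Every adjacent pair among the remaining four cubes includes $(-,-,-)$. So there are exactly two visits, both of length at most two, and the second contains $(-,-,-)$.

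If the first visit has length two, its other end is adjacent to $(-,-,-)$, and by (\ref{isolated}) that end is not crossed. In all cases the first visit has $W\ge u_3\chi^2$. The second visit adds two broken bonds in negative directions if its length is one, and three if its length is two. Thus $k_a\ge5$ or $k_a=6$, respectively. It remains to note that $u_3u_2\chi^4>0.079>u_5$ and $u_3^2\chi^6>0.024>u_6$.
\end{proof}

We replace $\prod u_{k_a}$ in (\ref{sites}) by $\prod W$ and collect the powers of $\chi$. Consider one of the two chain faces of a crossed cube. If the cube beyond it is not a turn, all four visits through the face have length one. If it is a turn, two of them have length one and at least one has length two. Otherwise a second turn with the same hinge would follow, contradicting (\ref{isolated}). Each face thus supplies a factor at most $\chi^4$, and each crossed cube a factor at most $\chi^8$.

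\emph{The sum over chains.} We build the remaining product step by step. Each step has a factor $\gamma^8$. Each new visit has a factor $u_2$, and each prolonged visit has the ratio of its new weight to its old one. Of self-avoidance we keep only two rules: visits have length at most seven, and three consecutive turns never share a hinge.

A straight step starts four visits. If it is next to $j\le2$ turns, its parallel and crossed versions together weigh at most
\[
u_2^4(\gamma^{2j}+\gamma^8\chi^8)\le s\gamma^{2j},\qquad s=u_2^4(1+\gamma^4\chi^8).
\]

A turn starts two visits and prolongs two. Call it \emph{fresh} if both prolonged visits had length one. Its weight is then $\gamma^8u_3^2$. After a straight step all four turns are fresh. After a turn, the possible hinges are the opposite bond, which gives a fresh turn, the two adjacent bonds, and the same bond.

After a turn, the two visits on the hinge have current lengths $(2,\ell)$, or $(3,\ell)$ if the hinge has just been repeated. Let $P_\ell$ and $U_\ell$ be the total weights of all sequences of nonfresh turns from these two states, the empty sequence included. Set
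\[
\alpha=\gamma^8u_2u_3,\qquad\beta=\gamma^8u_2^2v/u_3,\qquad(\rho_3,\dots,\rho_7)=(w/u_4,\ u_2,\ u_6/u_5,\ 1,\ 0).
\]
Listing the possible next hinges gives
\begin{equation}
\begin{aligned}
P_2&=1+2(\alpha u_4/u_3)P_3+(\beta v/u_3)U_3,\\
P_\ell&=1+(\alpha u_4/u_3)P_3+\rho_\ell(\alpha P_{\ell+1}+\beta U_{\ell+1}),&&3\le\ell\le7,\\
U_3&=1+2(\alpha w/v)P_4,\\
U_\ell&=1+(\alpha w/v)P_4+\rho_\ell\,\alpha P_{\ell+1},&&4\le\ell\le7 .
\end{aligned}
\label{rec}
\end{equation}
The coefficients, rounded up, are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
&$\alpha$&$\beta$&$\alpha u_4/u_3$&$\beta v/u_3$&$\alpha w/v$&$\rho_3$&$\rho_5$&$s$\\\hline
I&.3197&.2521&.1465&.1336&.1139&.4121&.1852&.3194\\
II&.3240&.2335&.1387&.1116&.1027&.3539&.1489&.3370
\end{tabular}
\end{center}
When the next values are substituted into (\ref{rec}), each right side is at most the corresponding left side. By induction on the number of turns, they are upper bounds for the sums.
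\begin{center}
\begin{tabular}{c|cccccc|ccccc}
&$P_2$&$P_3$&$P_4$&$P_5$&$P_6$&$P_7$&$U_3$&$U_4$&$U_5$&$U_6$&$U_7$\\\hline
I&1.68&1.65&1.84&1.44&1.95&1.25&1.42&1.56&1.33&1.61&1.21\\
II&1.59&1.55&1.78&1.37&1.89&1.22&1.37&1.52&1.28&1.58&1.19
\end{tabular}
\end{center}

A fresh turn and the nonfresh turns after it have total weight $z=\gamma^8u_3^2P_2$. This is at most $0.3610$ in range I and $0.3416$ in range II. All nonempty runs of turns together weigh $4z/(1-z)$. A run between two straight steps receives a further $\gamma^4$ from the factors $\gamma^{2j}$. The total weight from one straight step to the next is therefore at most
\begin{equation}
s\Big(1+\gamma^4\frac{4z}{1-z}\Big)<\begin{cases}0.989&\text{in range I},\\0.986&\text{in range II}.\end{cases}
\label{final}
\end{equation}

The first face, its signs, and the runs at the two ends contribute a bounded factor. By (\ref{final}), the sum of the weights over all lengths converges. These weights are generated by a finite nonnegative transfer matrix, so the sum at length $N$ decays exponentially. A union bound proves Proposition~\ref{short}, and completes the proof of Theorem~\ref{main}. \qed

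\section{The spanning clusters}\label{cluster}

\begin{theorem}\label{mass}
Let $2.25\le\Delta\le2.5$ and $H=0$, and suppose that $\liminf_RR^2m(R)=0$. Almost surely the ground state is unique and has exactly one infinite cluster ${\cal C}_\pm$ of each orientation. There is a constant $P_\infty>0$ such that, almost surely,
\[
|{\cal C}_\pm\cap\Lambda_L|/|\Lambda_L|\longrightarrow P_\infty .
\]
The probability that both orientations join two given opposite faces of $\Lambda_L$ within $\Lambda_L$ tends to one.
\end{theorem}

\begin{proof}
Since $m(R)\to0$, we have $\sigma^+(0)=\sigma^-(0)=:\sigma$. Theorem~\ref{main} gives $H_c>0$, so both orientations percolate by Theorem~\ref{sharp}(b) and symmetry.

The Burton--Keane theorem~\cite{BuKe} allows at most one infinite cluster of each sign for a translation-invariant law with finite energy. Finite energy means that flipping a given spin maps events of positive probability to events of positive probability. To check it at $x$, add $2\sigma_y$ to $h_y$ for each $y\sim x$, and add $-M\sigma_x$ to $h_x$, where $M>|h_x|+6$ is an integer. The spin at $x$ is forced to flip. The net change of the field felt by each neighbor $y$ is zero or has the sign of $\sigma_y$. So $\sigma$ flipped at $x$ is a ground state for the new fields. On each of countably many events this change is a fixed translation of seven Gaussian variables, which preserves positive probability.

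The density statement now follows from the ergodic theorem. For the last claim, let $\delta_k$ be the probability that $\Lambda_k$ misses ${\cal C}_+$, so that $\delta_k\to0$. Decreasing events of independent variables are positively correlated~\cite{Harris}. By the symmetry of the six faces, up spins therefore join $\Lambda_k$ to a given face of $\Lambda_L$ with probability at least $1-\delta_k^{1/6}$. By uniqueness of ${\cal C}_+$, the probability that all such paths are connected within $\Lambda_L$ tends to one as $L\to\infty$. Letting $k\to\infty$, and repeating the argument for down spins, finishes the proof.
\end{proof}

\section{Discussion and conclusions}\label{concl}

We have shown that the percolation transition found numerically in Ref.~\cite{SPA} exists and is sharp at every disorder strength. Its threshold $H_c(\Delta)$ is locally Lipschitz and grows linearly at large $\Delta$.

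The zero-field part of the proposed phase diagram needs revision. In the range $2.25\le\Delta\le2.5$, wherever the magnetic correlation length is finite, the curves $\pm H_c$ are strictly apart, both orientations span, and the infinite clusters have dimension three. If the correlation length is finite above $\Delta_c\simeq2.27$, the curves cannot meet at $2.43$ or at $2.32$, and there is no critical line above $\Delta_c$. This supports the two-domain picture of Ref.~\cite{Esser}. A plausible reason for the numerical estimates is that $H_c$ becomes very small as $\xi$ approaches the system size. In Ref.~\cite{SPA} it was already below the numerical precision at $\Delta=2.45$.

Several questions remain. We have not determined the critical exponents at $H_c>0$. At $\Delta_c$ itself we obtain only $H_c\ge0$. Middleton and Fisher~\cite{MF} have argued that nested domains prevent either orientation from percolating there, which suggests that the curves meet exactly at $\Delta_c$.

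Finally, the restriction on $\Delta$ enters only through Proposition~\ref{short}. Any extension of that bound extends Theorems~\ref{main} and~\ref{mass} with it. If clusters may also connect across plaquette diagonals, no checkerboard carries circulation in Lemma~\ref{hex}. The proposition is then not needed, and both theorems hold for every $\Delta>0$, with constants depending on $\Delta$.

\end{document}
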